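\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem*{thm}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ex}[theo]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfi}{\mathbf{i}}
\newcommand{\clA}{\mathcal{A}}
\newcommand{\clB}{\mathcal{B}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\GT}{\operatorname{GT}}
\newcommand{\AP}{\widetilde{\operatorname{AP}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lm}{\lambda}
\newcommand{\Etil}{\widetilde{E}}
\newcommand{\Ftil}{\widetilde{F}}

\title{Sorted alcove paths and Gelfand-Tsetlin patterns}
\author{Claude}
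\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Watanabe and Yamamura found an explicit formula for the crystal isomorphism from their extended alcove path model of type $A$ to the Gelfand-Tsetlin patterns. We give a short and elementary proof of their theorem, in a slightly stronger form. It uses neither string data nor any theorem on the crystal structure of the ordinary alcove path model.
\end{abstract}

\maketitle

\section{Introduction}
The alcove path model of Lenart and Postnikov \cite{LP07,LP08} describes the highest weight crystal $\clB(\lm)$ by means of chains in the Bruhat order. One chooses a reduced alcove path from the fundamental alcove $A_\circ$ to $A_\circ-\lm$. The elements of the crystal are the sets of steps whose reflections trace a saturated chain, and they are called admissible subsets. Lenart \cite{L07} showed that the models for different paths are related by local isomorphisms, the Yang-Baxter moves.

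For $\mathrm{SL}_n$, the same crystal is realized by Gelfand-Tsetlin patterns. Watanabe and Yamamura \cite{WY19} discovered that the two realizations are related very simply once the path is prolonged to $w_\circ A_\circ-\lm$, where $w_\circ$ is the longest permutation. After suitable Yang-Baxter moves, an admissible subset $J$ becomes almost $\bfi_A$-decreasing: it uses each positive root once, in an order that is prescribed up to commutation. Let $N_{i,j}(J)$ be the number of steps with root $\epsilon_i-\epsilon_j$ that come after the one used. Their result is the following; the full statement is Theorem \ref{main}.

\begin{thm}
For every reduced alcove path from $A_\circ$ to $w_\circ A_\circ-\lm$, the numbers $N_{i,j}(J)$ are well defined, and $J\mapsto(\lm_i-N_{i,j}(J))_{i\le j}$, with $N_{i,i}(J)=0$, is a crystal isomorphism onto the Gelfand-Tsetlin patterns of shape $\lm$.
\end{thm}

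The proof in \cite{WY19} starts from the theorems of \cite{LP08,L07} on the ordinary model. It transfers them to the extended model, in all types, through two comparisons, one for the weight $\lm$ and one for $\lm+\rho$. The admissible subsets of one explicit path are then determined with the help of the cardinality of $\clB(\lm)$. Finally, the isomorphism is identified by computing string data on both sides.

Our aim is to prove the theorem without any of these steps. We call a path \emph{sorted} if no root $\epsilon_i-\epsilon_j$ occurs before a root $\epsilon_j-\epsilon_k$. Every path can be sorted by Yang-Baxter moves that do not disturb almost $\bfi_A$-decreasing subsets. Along a maximal Bruhat chain in a sorted path, the entry in position $j$ has to climb from $j$ to $n$. The total climb is $\binom n2$, which is also the length of the chain, so each transposition exchanges two consecutive values. This determines all admissible subsets, and the definition of the root operators then turns into the signature rule for tableaux. The compatibility of Yang-Baxter moves with root operators is proved directly. The only outside facts we need are textbook properties of alcoves, of the Bruhat order on permutations, and of the crystal of tableaux. As a by-product, one hypothesis in the theorem of \cite{WY19} turns out to be unnecessary (Remark \ref{comparison}).

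Several ingredients come from earlier work. The extended model and the formula are due to \cite{WY19}. The explicit path used there is sorted, and Subsection \ref{sub:sorted} adapts parts of \cite[Propositions 4.2.3, 4.2.4 and 4.3.4]{WY19}. Proposition \ref{YB} is due to Lenart \cite{L07} for the ordinary model and to \cite{WY19} for the extended one. Our proof of it rests on a description of the root operators that follows ideas of \cite{LP08,LL15,LL15b}. The idea of applying braid relations in one direction only goes back to Manin and Schechtman \cite{MS89}; see also \cite{E19} and, for affine permutations, \cite{BCL26}. Lenart and Lubovsky \cite{LL15} matched root operators with the signature rule for special paths built from columns, in the more general quantum alcove model. Whatever we need from these papers is proved below.

Section 2 fixes notation and recalls the crystal of Gelfand-Tsetlin patterns. Section 3 treats the extended model and its Yang-Baxter moves. Section 4 introduces sorted paths and proves the theorem.

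\section{Crystals}
This section collects the standard material that we use. General references are \cite{BB05,H90} for Coxeter groups and \cite{BS17} for crystals.

\subsection{The root system of type $A$}
Fix $n\ge2$. We work in $E=\R^n/\R(1,\dots,1)$ and compute with representatives in $\R^n$. The positive roots are $\alpha_{i,j}=\epsilon_i-\epsilon_j$ for $i<j$, so that $(x,\alpha_{i,j})=x_i-x_j$. The simple roots are $\alpha_p=\alpha_{p,p+1}$. We write $s_\beta\in\frS_n$ for the transposition attached to a root $\beta$, and $s_p=s_{\alpha_p}$. A dominant weight $\lm=(\lm_1\ge\dots\ge\lm_n=0)$ is fixed throughout.

We regard $v\in\frS_n$ as the word $v(1)\cdots v(n)$. Right multiplication by $s_{\alpha_{i,j}}$ exchanges the entries in positions $i$ and $j$. The exchange is a \emph{cover} if it raises the length $\ell$ by one. By \cite[Lemma 2.1.4]{BB05}, this happens if and only if
\begin{equation}\label{cover}
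v(i)<v(j),\quad\text{and no $k$ with $i<k<j$ satisfies } v(i)<v(k)<v(j).
\end{equation}
The three conditions $v^{-1}\alpha_p>0$, $\ell(s_pv)>\ell(v)$, and ``$p$ stands to the left of $p+1$'' are equivalent.

\begin{lem}\label{lifting}
If $v^{-1}\alpha_p$ is positive before a cover and negative after it, then the cover exchanges the values $p$ and $p+1$.
\end{lem}

\begin{proof}
If only one of them moved, the other would lie between the two exchanged entries both in position and in value, contrary to \eqref{cover}.
\end{proof}

\subsection{Gelfand-Tsetlin patterns}\label{sub:GT}
We consider sets $B$ with a weight map $\wt$ and operators $\Etil_p,\Ftil_p\colon B\to B\sqcup\{0\}$ for $1\le p<n$. An \emph{isomorphism} is a bijection that commutes with these maps. The axioms of a seminormal crystal involve nothing else, so a set isomorphic to such a crystal is itself one.

The set $\GT(\lm)$ consists of the integer arrays $\bfa=(a_{i,j})_{1\le i\le j\le n}$ with
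$$
a_{i,i}=\lm_i,\qquad a_{i+1,j}\le a_{i,j}\le a_{i,j-1}\quad(i<j).
$$
We identify $\bfa$ with the semistandard tableau of shape $\lm$ whose $i$-th row has exactly $a_{i,j}$ entries $\le n-j+i$. Let $m_i(p)$ be the number of entries equal to $p$ in the rows $i,i+1,\dots,n$. Then $\wt(\bfa)=(m_1(1),\dots,m_1(n))$.

The operators are given by the signature rule \cite[Chapters 2 and 3]{BS17}. Read the rows from bottom to top, each from left to right. The \emph{score} of a prefix of this word is its number of letters $p$ minus its number of letters $p+1$. The operator $\Ftil_p$ changes the last letter of the shortest prefix of maximal score from $p$ to $p+1$. The operator $\Etil_p$ changes the letter following the longest such prefix from $p+1$ to $p$. The result is $0$ if there is no such letter.

The crystal $\GT(\lm)$ is isomorphic to $\clB(\lm)$. It is generated by its unique element of weight $\lm$, and hence its only automorphism is the identity. The following form of the signature rule is well known; compare \cite{HK20}.

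\begin{lem}\label{signature}
Put $h_i=m_i(p)-m_{i+1}(p+1)$ for $1\le i\le p$, and $h=\max_i h_i$.
\begin{enumerate}
\item If $h=0$, then $\Ftil_p\bfa=0$. Otherwise $\Ftil_p$ subtracts $1$ from $a_{i,i+n-p}$, where $i$ is the largest index with $h_i=h$.
\item If $h=(\wt(\bfa),\alpha_p)$, then $\Etil_p\bfa=0$. Otherwise $\Etil_p$ adds $1$ to $a_{i,i+n-p}$, where $i$ is the smallest index with $h_i=h$.
\end{enumerate}
\end{lem}

\begin{proof}
The rows below the $p$-th contain no $p$, so the score there is at most $0$, while $h_p=a_{p,n}-a_{p+1,n}\ge0$. Along a row $i\le p$, the score weakly rises to $h_i$ and then weakly falls. Thus the maximal score is $h$, and the letters to be changed lie in the stated rows.
\end{proof}

\section{Extended alcove path model}
In this section we recall the model of \cite{WY19} and prove that Yang-Baxter moves are isomorphisms.

\subsection{Alcove paths and admissible subsets}
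The hyperplanes $x_i-x_j=l$, $l\in\Z$, cut $E$ into alcoves. The fundamental alcove $A_\circ$ is given by $0<x_i-x_j<1$ for all $i<j$. Let $\AP(\lm)$ be the set of shortest sequences $\Pi=(A_0,\dots,A_u)$ of successively adjacent alcoves from $A_\circ$ to $w_\circ A_\circ-\lm$.

Such a path crosses once each hyperplane that separates its ends, and it crosses no other \cite[Section 4.5]{H90}. The last alcove is given by $-1<(x_i+\lm_i)-(x_j+\lm_j)<0$ for all $i<j$. Hence the hyperplanes crossed are
$$
H_{i,j}(a):\quad x_i+a=x_j+\lm_j\qquad(i<j,\ \ \lm_j\le a\le\lm_i).
$$
Each is crossed from its \emph{positive side} $x_i+a>x_j+\lm_j$ to its negative side.

The \emph{step} $t\in\{1,\dots,u\}$ leads from $A_{t-1}$ to $A_t$. Let $H_t$ be the hyperplane it crosses, and $\sigma_t$ the reflection in $H_t$. If $H_t=H_{i,j}(a)$, we say that the step has \emph{root} $\beta_t=\alpha_{i,j}$ and \emph{label} $a$. The steps with root $\alpha_{i,j}$ occur in increasing order of their labels, so the one with label $a$ is followed by exactly $\lm_i-a$ others.

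Let $J$ be a set of steps, whose elements we call \emph{folds}. For $0\le t\le u$ put
$$
g_t=g_t(J)=\prod_{q\in J,\ q\le t}\sigma_q,\qquad v_t=v_t(J)=\prod_{q\in J,\ q\le t}s_{\beta_q},
$$
with $q$ increasing from left to right. Thus $v_t$ is the linear part of $g_t$.

\begin{defi}
The set $J$ is \emph{admissible} if $v_u=w_\circ$ and $\ell(v_t)=|J\cap\{1,\dots,t\}|$ for all $t$. In other words, its folds form a chain of covers from the identity to $w_\circ$. We write $\clA(\Pi)$ for the set of all admissible $J$.
\end{defi}

\subsection{Crystal structure}
Fix $J\in\clA(\Pi)$ and $p$. The weight of $J$ is $\wt(J)=-g_u(-\lm)$. Put
$$
I(J,p)=\{t\mid v_{t-1}\beta_t=\pm\alpha_p\}.
$$
The \emph{level} $l_t$ of $t\in I(J,p)$ is defined by $g_{t-1}H_t=\{x\mid (x,\alpha_p)=l_t\}$. We adjoin a last element $\infty$ of level $l_\infty=-(\wt(J),\alpha_p)$, and let $M=M(J,p)$ be the least level in $I(J,p)\cup\{\infty\}$. The root operators are defined as follows, where adding or removing $\infty$ has no effect.
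\begin{itemize}
\item If $M\ge0$, then $\Ftil_pJ=0$. Otherwise $\Ftil_pJ=(J\setminus\{r\})\cup\{q\}$, where $r$ is the first element of level $M$ and $q$ is its predecessor in $I(J,p)\cup\{\infty\}$.
\item If $M=l_\infty$, then $\Etil_pJ=0$. Otherwise $\Etil_pJ=(J\setminus\{q\})\cup\{r\}$, where $q$ is the last element of level $M$ and $r$ is its successor in $I(J,p)\cup\{\infty\}$.
\end{itemize}

We now express these operators in terms of the folded gallery $(g_tA_t)_t$. The \emph{height} of an index $0\le t\le u$ is the integer $c_t$ such that $c_t<(x,\alpha_p)<c_t+1$ on $g_tA_t$. We say that $t$ is \emph{falling} if $v_t^{-1}\alpha_p>0$, and \emph{rising} otherwise. The index $0$ is falling and has height $0$. The index $u$ is rising and has height $l_\infty$, because $v_u=w_\circ$ and $g_uA_u=A_\circ-\wt(J)$.

At a step $t\in J$ the gallery stays in place. At a step $t\notin J$ it crosses $g_{t-1}H_t$ in the direction $-v_{t-1}\beta_t$. So there are three kinds of steps.
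\begin{enumerate}
\item[(a)] $t\notin I(J,p)$. The height is unchanged. By Lemma \ref{lifting}, there is no change from falling to rising.
\item[(b)] $t\in I(J,p)\setminus J$. Either $t-1,t$ are both falling and $c_t=c_{t-1}-1$, or both are rising and $c_t=c_{t-1}+1$. The level is $\max(c_{t-1},c_t)$.
\item[(c)] $t\in I(J,p)\cap J$. Then $v_t=s_pv_{t-1}$ is longer than $v_{t-1}$. Hence $t-1$ is falling, $t$ is rising, and $l_t=c_{t-1}=c_t$.
\end{enumerate}
A \emph{bottom fold} is a step of kind (c) whose level is $M$.

\begin{lem}\label{flip}
\begin{enumerate}
\item We have $M=\min_tc_t$, and bottom folds exist. They are the only elements of $I(J,p)$ of level $M$.
\item If $\Ftil_pJ\ne0$, then it is admissible, and
$$
v_t(\Ftil_pJ)=\begin{cases}
s_pv_t&\text{if $c_t=M$ and no bottom fold is $\le t$},\\
v_t&\text{otherwise.}
\end{cases}
$$
The same holds for $\Etil_p$, with ``$\le t$'' replaced by ``$>t$''.
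\end{enumerate}
\end{lem}

\begin{proof}
Let $c=\min_tc_t$. All levels are at least $c$, and those of kind (b) exceed $c$. Call a maximal interval of indices of height $c$ a valley. A valley begins at $0$ or with a drop in height, so its first index is falling. Likewise its last index is rising. Therefore every valley contains a step of kind (c) and level $c$. This proves (1).

Suppose $M<0$. Let $r$ be the first bottom fold and $q$ the first index of the first valley. Then $q>0$ is a step of kind (b). Since no bottom fold precedes $r$, all indices in $[q,r)$ are falling, and $q$ is the predecessor of $r$ in $I(J,p)$.

Suppose $M<l_\infty$. Let $q$ be the last bottom fold and $r-1$ the last index of the last valley. Then $r\le u$ is a step of kind (b). Since no bottom fold follows $q$, all indices in $[q,r)$ are rising, and $r$ is the successor of $q$.

In either case, $[q,r)$ is the set of indices described in (2). For $t\in I(J,p)$ we have $v_{t-1}s_{\beta_t}=s_pv_{t-1}$. Hence adding or removing the fold $t$ multiplies $v_t,\dots,v_u$ by $s_p$ on the left and leaves $I(J,p)$ unchanged. Doing this at $q$ and at $r$ gives the formula. On $[q,r)$, both $\ell(v_t)$ and $|J\cap\{1,\dots,t\}|$ go up by one under $\Ftil_p$ and down by one under $\Etil_p$. So the result is admissible.
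\end{proof}

\subsection{Yang-Baxter moves}
The paths in $\AP(\lm)$ correspond to the reduced words of one element of the affine Weyl group. A \emph{Yang-Baxter move} $\Pi\to\Pi'$ applies a relation $ss'=s's$ or $ss's=s'ss'$ to this word. The steps $t_0<t\le t_1$ involved form the \emph{window} of the move, and $\Pi'$ crosses their hyperplanes in the reverse order. Their roots are either two orthogonal roots, or $\alpha_{i,j},\alpha_{i,k},\alpha_{j,k}$ in this or the reverse order.

The $\sigma_t$ in the window are the reflections of a conjugate $G$ of the finite group $\langle s,s'\rangle$. Hence $G$ permutes the hyperplanes of the window, no two of these are parallel, and an element of $G$ is determined by its linear part.

Call an index $t$ \emph{outer} if $t\le t_0$ or $t\ge t_1$. The move sends $J\in\clA(\Pi)$ to the unique $Y(J)\in\clA(\Pi')$ such that
\begin{equation}\label{defY}
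v_t(Y(J))=v_t(J)\quad\text{for all outer }t;
\end{equation}
see \cite[Section 4]{L07} and \cite{LL15b}. The reverse move gives the inverse of $Y$.

\begin{rem}
Here is why $Y(J)$ exists and is unique. For two orthogonal roots, one has to fold at the same hyperplanes as before. For three roots, the relative order of the entries in positions $i,j,k$ traces a saturated chain in $\frS_3$, by \eqref{cover}. By inspection of $\frS_3$, exactly one saturated chain with the same ends has its roots in the opposite order. In both cases the new chain in $\frS_n$ has the same ends and as many exchanges as the old one. Each exchange raises the length, and so is a cover.
\end{rem}

\begin{prop}\label{YB}
The map $Y\colon\clA(\Pi)\to\clA(\Pi')$ is an isomorphism.
\end{prop}

\begin{proof}
The element $g_{t_0}^{-1}g_{t_1}\in G$ is determined by its linear part, so $g_t(Y(J))=g_t(J)$ for outer $t$. Hence $J$ and $Y(J)$ have the same weight, the same heights at outer indices, and the same kinds and levels of steps outside the window.

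Suppose that the window contains a bottom fold of $J$, and let $H$ be the hyperplane $(x,\alpha_p)=M$. Since $G$ permutes the hyperplanes of the window, both $g_{t_0}^{-1}H$ and $g_{t_1}^{-1}H$ are among them. The alcove $A_{t_0}$ is on the positive side of the former, and $A_{t_1}$ is on the negative side of the latter. But both $g_{t_0}A_{t_0}$ and $g_{t_1}A_{t_1}$ lie in $(x,\alpha_p)>M$, by Lemma \ref{flip}(1). Therefore $t_0$ is falling and $t_1$ is rising. Moreover $c_{t_0}=M$, because the path from $A_{t_0}$ reaches $g_{t_0}^{-1}H$ without crossing a parallel hyperplane. These three facts concern outer indices, so they also hold for $Y(J)$. By (a)--(c), the first change of $Y(J)$ from falling to rising after $t_0$ is a step of kind (c) in the window, of level at most $M$.

Bottom folds outside the window keep their level, so $M(Y(J),p)\le M(J,p)$ in all cases. By symmetry, equality holds. It follows that the window contains a bottom fold of $J$ if and only if it contains one of $Y(J)$. Thus $\Ftil_pJ$ and $\Ftil_pY(J)$ vanish together, and otherwise they have the same $v_t$ for all outer $t$, by Lemma \ref{flip}(2). By \eqref{defY}, this says that $Y(\Ftil_pJ)=\Ftil_pY(J)$. The same reasoning applies to $\Etil_p$.
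\end{proof}

\section{Sorted alcove paths}
\subsection{Almost $\bfi_A$-decreasing subsets}
The reduced word $\bfi_A=(1,2,1,3,2,1,\dots)$ of $w_\circ$ orders the roots $\alpha_{i,j}$ first by $j$ and then by $i$. The condition of \cite{WY19} asks that each positive root be used once, and that non-orthogonal roots be used in decreasing order. Two distinct non-orthogonal positive roots lie in a triple $\alpha_{i,j}<\alpha_{i,k}<\alpha_{j,k}$, so the condition reads as follows.

\begin{defi}
A set $J$ of steps is \emph{almost $\bfi_A$-decreasing}, or \emph{almost decreasing} for short, if it has exactly one fold with each positive root, and for all $i<j<k$ the folds with roots $\alpha_{j,k},\alpha_{i,k},\alpha_{i,j}$ occur in this order.
\end{defi}

For such $J$ we speak of \emph{the fold $\alpha_{i,j}$}. Let $N_{i,j}(J)$ be the number of later steps with the same root. Put $N_{i,i}(J)=0$, $N(J)=(N_{i,j}(J))_{i<j}$, and
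$$
\bfa(J)=(\lm_i-N_{i,j}(J))_{1\le i\le j\le n}.
$$
For $i<j$, the entry $a_{i,j}$ of $\bfa(J)$ is just the label of the fold $\alpha_{i,j}$.

\begin{theo}\label{main}
Let $\Pi\in\AP(\lm)$.
\begin{enumerate}
\item Yang-Baxter moves transform each $J\in\clA(\Pi)$ into a subset $J'$ such that $J'$, and every nonzero element obtained from $J'$ by root operators, is almost decreasing.
\item All almost decreasing subsets $J'$ obtained from $J$ by Yang-Baxter moves have the same $N(J')$. We may therefore put $N(J):=N(J')$ and $\bfa(J):=\bfa(J')$.
\item The map $J\mapsto\bfa(J)$ is an isomorphism of crystals from $\clA(\Pi)$ onto $\GT(\lm)$.
\end{enumerate}
\end{theo}

\begin{rem}\label{comparison}
This contains \cite[Theorem 4.2.2]{WY19}. There, part (2) has the additional hypothesis that all subsets met in computing the $\bfi_A$-string datum of $J'$ are almost decreasing.
\end{rem}

We first sort the path and deduce (1). We then prove (3) for sorted paths. The rest follows because $\GT(\lm)$ has no nontrivial automorphism.

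\subsection{Proof of Theorem \ref{main} (1)}

\begin{defi}
Steps $q<r$ form a \emph{bad pair} if $\beta_q=\alpha_{i,j}$ and $\beta_r=\alpha_{j,k}$ for some $i<j<k$. A path without bad pairs is \emph{sorted}.
\end{defi}

We use the usual picture of the affine symmetric group. Represent $x\in E$ by particles $1,\dots,n$ at the points $-x_1,\dots,-x_n$ of the circle $\R/\Z$, up to rotation. Their cyclic order is constant on an alcove. At a step with root $\alpha_{i,j}$, the particle $i$ overtakes its neighbor $j$. The Coxeter generators correspond to the $n$ gaps between neighbors, numbered cyclically. Two consecutive steps with orthogonal roots use non-adjacent gaps, and three consecutive steps with roots $\alpha_{i,j},\alpha_{i,k},\alpha_{j,k}$ use gaps $d,d+1,d$. So in both cases the steps form the window of a move.

\begin{lem}\label{sorting}
Every $\Pi\in\AP(\lm)$ can be turned into a sorted path by Yang-Baxter moves that take each almost decreasing $J\in\clA(\Pi)$ to an almost decreasing subset with the same labels.
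\end{lem}

\begin{proof}
Take a bad pair $q<r$, with roots $\alpha_{i,j}$ and $\alpha_{j,k}$, for which $r-q$ is minimal. No step strictly between them involves $j$, since it would form a closer bad pair with $q$ or with $r$.

Consider the particle directly ahead of $j$. It is $i$ just after step $q$, and $k$ just before step $r$. In between, it can take part in a step only by overtaking the next particle, which then replaces it. If this happened twice, some particle would be overtaken and later overtake, giving a closer bad pair. So it happens once, at a step $t$ with root $\alpha_{i,k}$.

The steps strictly between $q$ and $t$ therefore involve neither $i$ nor $j$, and those strictly between $t$ and $r$ involve neither $j$ nor $k$. By exchanging orthogonal roots we bring $q$ and $r$ next to $t$, and then we apply the move
$$
(\alpha_{i,j},\alpha_{i,k},\alpha_{j,k})\longrightarrow(\alpha_{j,k},\alpha_{i,k},\alpha_{i,j}).
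$$
This lowers the number of bad pairs by one. Repeating the procedure, we reach a sorted path.

An almost decreasing $J$ has at most one fold in a window $(\alpha_{i,j},\alpha_{i,k},\alpha_{j,k})$. By \eqref{defY}, each of our moves thus preserves the hyperplanes at which $J$ folds. It can change the order of two folds only if their roots are orthogonal.
\end{proof}

\begin{lem}\label{climb}
If $\Pi$ is sorted, then every $J\in\clA(\Pi)$ is almost decreasing.
\end{lem}

\begin{proof}
Fix $j$. Choose $t$ such that all steps with a root $\alpha_{j,k}$ are $\le t$ and all steps with a root $\alpha_{i,j}$ are $>t$. We claim that $v_t(j)=n$.

In the identity $v_0$, the entry in position $j$ exceeds all entries to its left. This stays true from $v_0$ to $v_t$: that entry never decreases, and by \eqref{cover} no cover exchanges a smaller entry on one side of it with a larger entry on the other. In $v_u=w_\circ$, the entry in position $j$ exceeds all entries to its right. For the same two reasons, this stays true as we go backwards from $v_u$ to $v_t$. The claim follows.

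Thus the folds with roots $\alpha_{j,k}$, $k>j$, raise the entry in position $j$ by $n-j$ in total. Summing over $j$, we find that the differences between the exchanged values add up to $\binom n2$. There are $\binom n2$ folds, so each fold exchanges two consecutive values.

Consequently a fold with root $\alpha_{i,j}$ makes the pair of positions $(i,j)$ an inversion and affects no other pair. Each root is therefore used exactly once. Let $i<j<k$. Since $\Pi$ is sorted, $(j,k)$ becomes an inversion before $(i,j)$ does. The pair $(i,k)$ is an inversion when both of these are, and is not one when neither is. So it becomes an inversion in between.
\end{proof}

Root operators preserve admissibility by Lemma \ref{flip}. Hence Lemmas \ref{sorting} and \ref{climb} prove Theorem \ref{main} (1).

\subsection{Proof of Theorem \ref{main} (3) for sorted paths}\label{sub:sorted}
In this subsection, $\Pi$ is sorted.

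\begin{lem}\label{values}
In an almost decreasing set of steps, the fold $\alpha_{i,j}$ finds the value $p=n-j+i$ in position $i$ and the value $p+1$ in position $j$. In particular, the set is admissible.
\end{lem}

\begin{proof}
The folds that involve a position $k$ are $\alpha_{k,n},\dots,\alpha_{k,k+1},\alpha_{k-1,k},\dots,\alpha_{1,k}$, in this order. We argue by induction along the folds.

If $j<n$, position $i$ was last changed by $\alpha_{i,j+1}$, which left $p$ there. If $j=n$, it still holds $i=p$. If $i+1<j$, position $j$ was last changed by $\alpha_{i+1,j}$, which left $p+1$ there. If $i+1=j$, it holds $n=p+1$, either from the fold $\alpha_{j,j+1}$ or because $j=n$.

So each of the $\binom n2$ folds is a cover, and the chain ends at $w_\circ$.
\end{proof}

\begin{prop}\label{bijection}
The map $J\mapsto\bfa(J)$ is a bijection from $\clA(\Pi)$ onto $\GT(\lm)$.
\end{prop}

\begin{proof}
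By Lemmas \ref{climb} and \ref{values}, the admissible sets are exactly the almost decreasing sets. Choose one step for each positive root, that is, choose labels $\lm_j\le a_{i,j}\le\lm_i$. For $i<j<k$, the function
$$
f(x)=x_i+a_{i,k}-x_k-\lm_k
$$
is positive before the chosen step with root $\alpha_{i,k}$, and negative after it.

When the path crosses $H_{j,k}(a_{j,k})$, it has made no step with root $\alpha_{i,j}$. At that moment $0<x_i-x_j<1$, and
$$
f(x)=(x_i-x_j)+a_{i,k}-a_{j,k}.
$$
When the path crosses $H_{i,j}(a_{i,j})$, it has made all steps with root $\alpha_{j,k}$. At that moment $-1<x_j+\lm_j-x_k-\lm_k<0$, and
$$
f(x)=(x_j+\lm_j-x_k-\lm_k)+a_{i,k}-a_{i,j}.
$$
Hence the chosen steps occur in the order $\alpha_{j,k},\alpha_{i,k},\alpha_{i,j}$ if and only if $a_{j,k}\le a_{i,k}\le a_{i,j}$. Together with $\lm_j\le a_{i,j}\le\lm_i$, these inequalities describe $\GT(\lm)$.
\end{proof}

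\begin{lem}\label{levels}
Let $J\in\clA(\Pi)$ and $\bfa=\bfa(J)$. Then $\wt(J)=\wt(\bfa)$. The folds in $I(J,p)$ are $\alpha_{i,i+n-p}$ for $i=p,p-1,\dots,1$, in this order, and their levels are the numbers $-h_i$ of Lemma \ref{signature}.
\end{lem}

\begin{proof}
Let $1\le p\le n$. By Lemma \ref{values}, the value $p$ is moved precisely by the folds
$$
\alpha_{p,n},\ \alpha_{p-1,n},\ \alpha_{p-1,n-1},\ \alpha_{p-2,n-1},\ \dots,\ \alpha_{1,n-p+1},
$$
in this order. For $p=n$, we read each $\alpha_{j,j}$ in this list as a fold that does nothing. For $p<n$, the folds that exchange $p$ with $p+1$ are those with $j-i=n-p$. This identifies the folds in $I(J,p)$.

The coordinate $(g_tx)_p$ equals $x_{v_t^{-1}(p)}$ plus a constant, and it changes only at the folds in the list. Composition with the reflection of the fold $\alpha_{i,j}$ interchanges the functions $x_i+a_{i,j}$ and $x_j+\lm_j$. We claim that, for $j-i=n-p$,
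\begin{equation}\label{coordinate}
(g_tx)_p=\begin{cases}
x_i+a_{i,j}-m_i(p)&\text{just before the fold }\alpha_{i,j},\\
x_j+\lm_j-m_i(p)&\text{just after it.}
\end{cases}
\end{equation}
The first line holds for $i=p$, since $a_{p,n}=m_p(p)$, and the first line implies the second. The next fold in the list, $\alpha_{i-1,j}$, turns the second line into
$$
x_{i-1}+a_{i-1,j}-m_i(p)=x_{i-1}+a_{i-1,j-1}-m_{i-1}(p).
$$
Here we used that row $i-1$ has $a_{i-1,j-1}-a_{i-1,j}$ entries equal to $p$. This is the first line for $i-1$, so \eqref{coordinate} follows by induction.

Taking $i=1$ and $x=-\lm$ in the second line gives $\wt(J)_p=m_1(p)$.

Now let $p<n$, and let $t$ be the fold $\alpha_{i,j}$ with $j-i=n-p$. The value $p+1$ was left in position $j$ by the fold $\alpha_{i+1,j}$. Applying \eqref{coordinate} to $p$ and to $p+1$, we obtain
$$
(g_{t-1}x,\alpha_p)=(x_i+a_{i,j}-x_j-\lm_j)-m_i(p)+m_{i+1}(p+1).
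$$
On $H_t$ this equals $-h_i$.
\end{proof}

\begin{prop}\label{sortediso}
The bijection $J\mapsto\bfa(J)$ is an isomorphism.
\end{prop}

\begin{proof}
By Lemmas \ref{flip}(1) and \ref{levels}, the weights agree and $M(J,p)=-h$. By Lemma \ref{signature}, a root operator therefore kills $J$ exactly when it kills $\bfa=\bfa(J)$.

Suppose that $\Ftil_p$ (resp.\ $\Etil_p$) does not kill them, and let $J^*\in\clA(\Pi)$ correspond to $\Ftil_p\bfa$ (resp.\ $\Etil_p\bfa$). By the same lemmas, $J^*$ arises from $J$ by moving the first (resp.\ last) bottom fold to the previous (resp.\ next) step with the same root $\beta$. Let $q<r$ be these two steps. It remains to see that they are consecutive in $I(J,p)$.

A fold strictly between $q$ and $r$ precedes the fold $\beta$ in one of $J,J^*$ and follows it in the other. Both sets are almost decreasing, so its root is orthogonal to $\beta$. Hence $v_{t-1}\beta=\pm\alpha_p$ for all $q\le t\le r$. In this range, $t\in I(J,p)$ thus means $\beta_t=\beta$, that is, $t\in\{q,r\}$.
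\end{proof}

\subsection{Proof of Theorem \ref{main} (2) and (3)}
Let $\Pi\in\AP(\lm)$ be arbitrary. By Lemma \ref{sorting}, some sequence of Yang-Baxter moves leads from $\Pi$ to a sorted path $\Pi'$. By Propositions \ref{YB} and \ref{sortediso}, every such sequence gives an isomorphism
$$
\Theta\colon\clA(\Pi)\longrightarrow\clA(\Pi')\longrightarrow\GT(\lm).
$$
Since the only automorphism of $\GT(\lm)$ is the identity, $\Theta$ depends neither on $\Pi'$ nor on the sequence.

Suppose that Yang-Baxter moves take $J\in\clA(\Pi)$ to an almost decreasing subset $J'$. By Lemma \ref{sorting}, we can continue them to a sorted path without changing the labels of $J'$. Hence $\bfa(J')=\Theta(J)$. This proves both (2) and (3). \qed

\begin{ex}
Let $n=3$ and $\lm=(2,1,0)$. We write $ij$ for $\alpha_{i,j}$ and underline the folds. Three moves sort the following path and transform $J=\{1,4,7\}$:
\begin{align*}
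&(\underline{12},13,23,\underline{13},12,13,\underline{23})
\to(23,13,\underline{12},\underline{13},12,13,\underline{23})\\
&\quad\to(23,13,\underline{12},\underline{13},\underline{23},13,12)
\to(23,13,\underline{23},\underline{13},\underline{12},13,12).
\end{align*}
We read off $(N_{2,3},N_{1,3},N_{1,2})=(0,1,1)$. Thus $a_{2,3}=a_{1,3}=a_{1,2}=1$, and $J$ corresponds to the tableau with rows $(1,3)$ and $(2)$.
\end{ex}

\end{document}
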